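\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remit}[theorem]{Remark}
\newenvironment{rem}{\begin{remit}\rm}{\end{remit}}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\gr}{gr}
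\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}
\title{Verlinde spaces with coefficients in Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the moduli stack of parabolic bundles of rank $n$ and fixed
determinant on a compact Riemann surface, and let $L$ be a dominant line
bundle of level $k$ on $X$. The Verlinde formula counts the sections of $L$
because $L$ has no higher cohomology. We prove that the higher cohomology
still vanishes after $L$ is tensored with a mixed Hodge module on $X$, or with
any step of its Hodge filtration. This is an analogue for moduli of bundles of
the theorems of Beilinson--Bernstein and Davis--Vilonen on flag varieties, and
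of Popa--Schnell on abelian varieties. We deduce a non-abelian generic
vanishing theorem and vanishing theorems for Hodge ideals and local
cohomology. The proof applies to every curve and every set of marked points,
provided that $k\ge\max\{1,(n-1)(n-2)\}$.
\end{abstract}

\section{Introduction}

Fix a compact Riemann surface $\Sigma$ of genus $g$, a line bundle $\xi$ on
$\Sigma$, a finite set $P\subset\Sigma$ and an integer $n\ge2$. Let $X=X_P$ be
the stack of rank $n$ bundles $E$ with an isomorphism $\det E\cong\xi$ and a
full flag in $E_x$ for each $x\in P$. Write $\ell_{x,1},\dots,\ell_{x,n}$ for
the successive quotients of the flag at $x$, beginning with the line in $E_x$,
and put $\Theta=\det R\Gamma(\Sigma,E)^{-1}$. The line bundle
\begin{equation}\label{L}
L=\Theta^k\otimes\bigotimes_{x\in P}\bigotimes_{a=1}^n\ell_{x,a}^{\lambda_{x,a}}
\end{equation}
has {\em level} $k$. It is {\em dominant} if
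$\lambda_{x,1}\le\dots\le\lambda_{x,n}\le\lambda_{x,1}+k$ for all $x$. We call
it {\em weakly dominant} if none of these inequalities fails by more than $1$.

For dominant $L$ the Verlinde formula has two parts. The first evaluates the
Riemann--Roch number of $L$. The second says that the higher cohomology
vanishes, so that this number is the dimension of the Verlinde space
$H^0(X,L)$. In this paper we extend the second part from the structure sheaf
to mixed Hodge modules. By a {\em Hodge module} we mean a mixed Hodge module
$\cM$ whose Hodge filtration satisfies $F_{-1}\cM=0$; any filtration which is
bounded below has this form after a Tate twist. On stacks of bundles we also
require the scalar automorphisms $\mu_n$ to act trivially. Examples are $\cO_X$,
the intersection complexes of closed substacks, and the local cohomology
sheaves of $\cO_X$.

\begin{theorem}\label{main}
Let $L$ be weakly dominant of level $k\ge\max\{1,(n-1)(n-2)\}$, and let $\cM$
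be a Hodge module on $X$. Then for all $i>0$ and all $p$,
$$H^i(X,\gr_p\cM\otimes L)=H^i(X,F_p\cM\otimes L)=H^i(X,\cM\otimes L)=0.$$
\end{theorem}

In particular $\cM\mapsto H^0(X,\cM\otimes L)$ is an exact functor, whose
value at $\cO_X$ is the Verlinde space. The proof also controls the cohomology
which appears when fibres of the universal bundle are inserted.

\begin{theorem}[generic vanishing]\label{gv}
Let $L$ and $\cM$ be as in Theorem \ref{main}. For $a,b\ge0$, the set of
$(z,z')\in\Sigma^a\times\Sigma^b$ for which
$$H^i\bigl(X,\gr_p\cM\otimes L\otimes E_{z_1}\otimes\dots\otimes E_{z_a}
\otimes E^*_{z'_1}\otimes\dots\otimes E^*_{z'_b}\bigr)\ne0$$
is contained in a closed subset of codimension at least $i$.
\end{theorem}

Let $M(n,d)$ be the moduli space of stable bundles of fixed determinant and
degree $d$ coprime to $n$, and let $\cL$ be the ample generator of its Picard
group. On this projective variety we obtain a bound independent of the genus.

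\begin{theorem}\label{space}
Let $g\ge2$ and let $\cM$ be a Hodge module on $M(n,d)$. Then
$H^i(M(n,d),\gr_p\cM\otimes\cL^m)=0$ for $i>0$ and
$m\ge p+\lfloor n^2/4\rfloor$.
\end{theorem}

Our starting point is the paper of Jeffrey \cite{J}. Using flag fibrations
over $M(n,d)$ and the intersection pairings of \cite{JK}, she computed the
parabolic Riemann--Roch numbers for small weights, and she pointed out that
her method does not give the vanishing of higher cohomology. The Riemann--Roch
numbers are known for all weights \cite{AMW,BiL,ST} and with tautological
coefficients \cite{TW}. The vanishing theorem for $\cM=\cO_X$ is due to Teleman
\cite{Te1,Te2}, and its analogue for Higgs bundles is proved in
\cite{AGP,HL2}.

On a general projective variety, Saito's vanishing theorem concerns the whole
graded de Rham complex of $\cM$, and it fails for the individual sheaves
$\gr_p\cM$. Vanishing for these sheaves was proved on abelian varieties by
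Popa and Schnell \cite{PS}. It was proved on flag varieties by Davis and
Vilonen \cite{DV}, refining the exactness theorem of Beilinson and Bernstein
\cite{BB}. Kashiwara and Tanisaki \cite{KT} proved an exactness theorem,
without Hodge filtrations, for equivariant modules on Kac--Moody flag
manifolds; in the affine case their setting corresponds to $g=0$ and $|P|=2$.
All of these spaces are homogeneous. We know of no earlier result of this kind
for bundles of rank $n\ge2$ on an arbitrary curve.

Our theorem covers every positive level when $n=2$. For $n\ge3$ we do not know
whether the lower bound on $k$ is necessary, and we do not treat other
structure groups.

As in \cite{PS}, we argue by induction on $p$ using a Koszul complex. Its
terms involve exterior powers of the tangent complex. As in \cite{FT}, we
write these as integrals over $\Sigma^j$ of fibres of the adjoint bundle. When
points of $\Sigma^j$ collide, the weights leave the fundamental alcove and
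higher cohomology appears. The main new step, Proposition \ref{insert}, shows
that it appears in degrees too low to disturb the induction. An essential input
is the Hodge filtration on the big projective, computed in \cite{DV}.

The paper is organized as follows. Section 2 collects what we need about Hodge
modules. Section 3 studies flag fibrations over the stack of bundles and proves
a version of Saito's vanishing theorem for them. Section 4 contains the proofs
of Theorems \ref{main} and \ref{gv}. Section 5 gives applications, including
Theorem \ref{space}.

\section{Review of results on mixed Hodge modules}

We use algebraic mixed Hodge modules and left $\mathcal D$-modules. A mixed
Hodge module on a smooth stack is a compatible family of mixed Hodge modules on
smooth charts; on a quotient $[Y/H]$ it is an equivariant one on $Y$ (see
\cite{Tu}). Smooth pullback is pullback of the sheaves $F_p\cM$. Direct images
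under representable morphisms are formed chart by chart.

\begin{definition}
Let $T=[T^{-1}\to T^0]$ be a complex of vector bundles. Let
$\cG=\bigoplus_{p\ge0}\cG_p$ be a graded $\Sym T^0$-module on which $T^{-1}$
acts by zero. The {\em Koszul complex} is
$$K(T;\cG)=\cG\otimes^{\mathbf L}_{\Sym T}\cO
=\cG\otimes\Lambda T^0\otimes\Sym T^{-1}.$$
Here $T^0$ and $T^{-1}$ have cohomological degrees $-1$ and $-2$, and both have
internal degree $1$.
\end{definition}

The part $K_p(T;\cG)$ of internal degree $p$ has a filtration with quotients
\begin{equation}\label{kos}
\cG_{p-j}\otimes\Sym^j(T[1]),\qquad 0\le j\le p,
\end{equation}
in which $\cG_p$ is a subcomplex. If $T^{-1}$ is a subbundle of $T^0$, then
$K(T;\cG)\simeq K(T^0/T^{-1};\cG)$. On a smooth variety $Y$ we have
$\gr\DR\cM=K(T_Y;\gr\cM)\otimes\omega_Y$, up to a shift of internal degree. On
$[Y/H]$ we use the tangent complex $[\fh\otimes\cO\to T_Y]$.

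\begin{theorem}[Saito \cite{Sa1,Sa2}; see also \cite{La}]\label{saito}
\ \begin{enumerate}
\item[(a)] The functor $\gr$ is exact. The direct image of a mixed Hodge module
under an affine morphism has cohomology only in degrees $\le0$. For projective
$f$ we have $\gr\DR f_*\cM=Rf_*\gr\DR\cM$, and if $\cM$ is pure then
$f_*\cM\cong\bigoplus_j\cH^jf_*\cM[-j]$.
\item[(b)] If $\pi:Z\to Y$ is smooth and projective, there is an isomorphism of
graded $\Sym T_Y$-modules
$\gr\cH^j\pi_*\cM\cong R^j\pi_*\bigl(K(T_\pi;\gr\cM)\otimes\omega_\pi\bigr)$.
\item[(c)] If $Y$ is projective over an affine variety and $A$ is ample, then
$H^i(Y,\gr\DR\cM\otimes A)=0$ for $i>0$.
\end{enumerate}
\end{theorem}

We index the filtration on $\cH^j\pi_*\cM$ so that the isomorphism in (b)
preserves internal degree. It is then again a Hodge module in our sense. By
transitivity of derived tensor products, the projection formula and
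truncation, (b) implies that
\begin{equation}\label{leray}
\begin{gathered}
R\pi_*\bigl(K(T_Z;\gr\cM)\otimes\omega_\pi\bigr)\ \text{is an iterated extension}\\
\text{of the complexes }K(T_Y;\gr\cH^j\pi_*\cM)[-j].
\end{gathered}
\end{equation}
The same argument applies to $[Z/H]\to[Y/H]$. We need two consequences of (c).

\begin{lemma}\label{semiample}
Let $f:Y\to\overline Y$ be a morphism of projective varieties which is finite
over an open set $U\subset\overline Y$. Let $A$ be a line bundle on $Y$, a
positive power of which is the pullback of an ample line bundle. If $\cM$ is
pure and $i>0$, then the restriction
$$H^i(Y,\gr\DR\cM\otimes A)\to H^i(f^{-1}U,\gr\DR\cM\otimes A)$$
is zero.
\end{lemma}
\begin{pf}
Suppose first that $A$ is itself the pullback of an ample bundle. In the
decomposition of $f_*\cM$, the summand $\cH^0$ contributes nothing, by Theorem
\ref{saito}(c), and the other summands vanish over $U$.

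In general write $A^m=f^*A_0$. Pass to a finite cover of $\overline Y$ on which
$A_0$ has an $m$-th root $A_1$. Then pass to the \'etale cover of the base
change of $Y$ which trivializes $A\otimes A_1^{-1}$. This gives a finite
surjection $\nu:Y'\to Y$ for which the first case applies. Finally, $\cM$ is a
direct summand of $\nu_*\cM'$ for some pure $\cM'$: take intermediate
extensions of the pullbacks of the variations which define $\cM$.
\end{pf}

\begin{lemma}\label{weights}
Let $\Gm$ act on a smooth variety $Y$ with a fixed point $z$, and let $\cM$ be
an equivariant Hodge module. Let $\sigma$ be the sum and $\tau$ the largest of
the positive weights of $T_zY$, both being $0$ if there are none. Then the
weights of the derived fibre of $\gr_p\cM$ at $z$ are at most $\sigma+p\tau$.
\end{lemma}
\begin{pf}
By (\ref{kos}) and induction on $p$, it suffices to show that the derived fibre
of $K(T_Y;\gr\cM)$ has weights $\le\sigma$. An invariant affine neighbourhood
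of $z$ has an equivariant \'etale map $e$ to $V=T_zY$, and $\cM$ is a summand
of $e^*e_*\cM$. So we may take $Y=V$. Write $V=V_-\oplus V_0\oplus V_+$
according to the sign of the weights, and put $S=V_0\oplus V_+$.

Suppose that the derived restriction to $V_0$ of an equivariant perfect complex
has highest weight $a$. Then its local cohomology along $S$ has a nonzero part
of weight $a+\wt\det V_-$. The weight of $\omega_V$ is $-\sigma-\wt\det V_-$.
So it is enough to prove that $R\Gamma_S(V,\gr\DR\cM)$ has no positive weights.

Extracting roots of the coordinates on $V_-$ gives an equivariant finite Galois
cover $\nu$ of $V$, and $\cM$ is a summand of $\nu_*\cH^0\nu^*\cM$. We may
therefore assume that $V_-$ has the single weight $-1$. Give $\mathbb A^m$ the
weight $-1$ as well, and pull $\cM$ back to $V\times\mathbb A^m$. The group acts
freely on $U=(V\times\mathbb A^m)\setminus(S\times0)$, and the quotient $Q$ is
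projective over an affine variety. Functions of weight $w$ on $U$ are sections
of $\cO_Q(w)$, where $\cO_Q(1)$ is ample.

On $U$ our module is pulled back from a module $\cM_Q$ on $Q$. Its graded de
Rham complex is an extension of the pullbacks of $\gr\DR\cM_Q$ and
$\gr\DR\cM_Q[1]$. By Theorem \ref{saito}(c), the part of positive weight of its
cohomology on $U$ lies in degrees $\le0$. The same is true on the affine
variety $V\times\mathbb A^m$. Hence the part of positive weight of
$$R\Gamma_S(V,\gr\DR\cM)\otimes R\Gamma_0(\mathbb A^m,\gr\DR\cO)$$
lies in degrees $\le1$. The second factor has a nonzero class of degree $m$ and
weight $0$, in $H^m_0(\mathbb A^m,\omega)$. Since $m$ is arbitrary, the first
factor has no positive weights.
\end{pf}

Now let $\Fl$ be the flag variety of $\fg=\mathfrak{sl}_m$, with its universal
Borel subalgebra $\mathfrak b$ and nilradical $\mathfrak n$. On $\Fl\times\Fl$
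let $T_1=\fg/\mathfrak b$ be the tangent bundle of the first factor. Let
$\widetilde T_2=\fg/\mathfrak n$ on the second factor; it is an extension of
the tangent bundle by the trivial bundle $\ft$. Put
$$\cR=\Sym(T_1\oplus\widetilde T_2)/(\fg).$$
This is the structure sheaf of $T^*\Fl\times_{\fg^*}\widetilde\fg$, where
$\widetilde\fg$ is the Grothendieck resolution. That scheme is a complete
intersection, so a basis of $\fg$ is a regular sequence in
$\Sym(T_1\oplus\widetilde T_2)$. For $w\in S_m$ let
$j_w:O_w\to\Fl\times\Fl$ be the orbit of pairs in relative position $w$, and
let $\nabla_w=j_{w*}\cO_{O_w}$. As usual $\cO(\rho)^2=\omega_{\Fl}^{-1}$.

\begin{theorem}[Davis--Vilonen]\label{dv}
The module $\cR$ has a finite filtration by equivariant graded submodules whose
quotients, up to shifts of grading, are $\gr\nabla_w\otimes\cO(-\rho,-\rho)$ for
$w\in S_m$.
\end{theorem}
\begin{pf}
By \cite[Theorem 6.4 and Lemma 6.5]{DV}, the big projective $\Xi$ underlies an
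equivariant mixed Hodge module, twisted by $\cO(-\rho,-\rho)$ and monodromic
in one factor. Its Hodge filtration is the order filtration, so $\gr\Xi=\cR$.
The big projective is tilting, and each costandard object occurs in it once
\cite{BBM}. The submodules supported on an increasing sequence of closed unions
of orbits therefore form a filtration by mixed Hodge submodules with costandard
quotients. Apply $\gr$.
\end{pf}

We index the filtration on $\nabla_w$ so that no shift is needed. Then
$F_{-1}\nabla_w=0$. Let $X\to X'$ be the bundle of full flags in a vector
bundle, or a fibre product of such bundles. By equivariance, the objects above
are defined on $X\times_{X'}X$. For a Hodge module $\cM$ on $X$, let $\cM_w$ be
the direct image under $j_w$ of the pullback of $\cM$ by $\pr_1:O_w\to X$.
Locally on $X$ this is an external product, so
$\gr\cM_w=\pr_1^*\gr\cM\otimes\gr\nabla_w$. Equivariant sheaves on
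$\Fl\times\Fl$ are flat over each factor. Hence
\begin{equation}\label{xi}
\pr_1^*\gr\cM\otimes\cR\ \text{ is an iterated extension of the }\
\gr\cM_w\otimes\cO(-\rho,-\rho).
\end{equation}
We shall also use the fact that $\pr_2:O_w\to X$ is affine.

\section{Flag fibrations}

Let $\cB=X_\emptyset$ be the stack of bundles with determinant $\xi$. Its
canonical bundle is $\Theta^{-2n}$. A {\em flag stack} $\cY$ is a fibre product
over $\cB$ of finitely many bundles of partial flags in fibres $E_x$. The same
point $x$ may occur more than once.

Let $\cY^{\le u}$ be the open substack where all subbundles of $E$ have slope
$\le u$. We can write $\cB^{\le u}=[Y/H]$ with $Y$ smooth and quasi-projective,
and this induces presentations of all the $\cY^{\le u}$. Koszul complexes are
always formed on $\cY^{\le u}$, for one large $u$, using such a presentation.

\subsection{The unstable strata}

A {\em split point} of $\cY$ is a point together with a decomposition
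$E=E'\oplus E''$, into summands of ranks $n',n''>0$, compatible with all the
flags. Let $\Gm$ act with weight $n''$ on $E'$ and weight $-n'$ on $E''$. Then
$\Theta$ has weight $-e$, where $e=\deg\sHom(E'',E')$, and the tangent complex
has weights $0$ and $\pm n$. We call a perfect complex {\em moderate} if its
weights at all split points are bounded above by one constant. Tensor
constructions in the fibres of $E$, the subquotients of the flags and the
tangent complex are moderate.

\begin{lemma}\label{deep}
Let $k\ge1$ and let $W$ be moderate. There is $u_0$, depending only on $\cY$,
$p$ and the bound for $W$, such that
$$R\Gamma(\cY,\gr_p\cM\otimes\Theta^k\otimes W)
=R\Gamma(\cY^{\le u},\gr_p\cM\otimes\Theta^k\otimes W)$$
for all $u\ge u_0$ and all Hodge modules $\cM$. If $\cY=X_P$, then $u_0$ can be
taken independent of $p$.
\end{lemma}
\begin{pf}
We use the weight argument of \cite{Te2,TW,HL1}. Let $S\subset\cB$ be an
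unstable Harder--Narasimhan stratum, with normal bundle $N$. Choose a step
$E'\subset E$ of the Harder--Narasimhan filtration and put $E''=E/E'$. Then $S$
is a vector bundle stack over the stack of pairs $(E',E'')$, and $\Gm$ acts on
its fibres with weight $n$. So a perfect complex on $S$ has no cohomology if
its weights at the points $E'\oplus E''$ are all negative.

The local cohomology along $S$ of a perfect complex $\cF$ is filtered by shifts
of the $R\Gamma(S,\cF\otimes\det N\otimes\Sym^jN)$. The weights of $N$ are $0$
and $-n$, and the part of weight $-n$ is $H^1(\sHom(E',E''))$.

Take for $\cF$ the direct image of $\gr_p\cM\otimes\Theta^k\otimes W$. The same
filtration, for the Bia{\l}ynicki-Birula strata of the fibre of $\cY\to\cB$,
shows that the weights of $\cF$ are bounded by those of
$\gr_p\cM\otimes\Theta^k\otimes W$ at the split points of that fibre. At such a
point let $h$ be the dimension of the part of positive weight of the tangent
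space. Apply Lemma \ref{weights} to a $\Gm$-invariant slice transverse to the
$H$-orbit in a presentation. If $w$ bounds the weights of $W$, we find that $S$
contributes nothing provided that
\begin{equation}\label{criterion}
n(h+p)+w<ke+n\,h^1(\sHom(E',E''))
\end{equation}
at all these points. The term $n(h+p)$ may be omitted when $h=0$.

The Harder--Narasimhan slopes of $\sHom(E'',E')$ are positive, so
$h^1(\sHom(E'',E'))\le gn'n''$. Thus $h$ is bounded. If $S$ lies outside
$\cB^{\le u_0}$ with $u_0$ large, then some two consecutive slopes of $E$ are
far apart, and we choose $E'$ to separate them. Then $e$ is large and
(\ref{criterion}) holds. If $\cY=X_P$, the part of positive weight of the
tangent space is a quotient of $H^1(\sHom(E'',E')(-P))$. This group vanishes
for such $E'$, so $h=0$.
\end{pf}

The proof applies without change to a family of complexes $W$ with a common
bound, parametrized by a smooth variety.

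\subsection{Projective models}

Let $Q_i$ run through the proper nonzero quotients defined by the flags of
$\cY$, with $Q_i$ a quotient of $E_{x_i}$. We call the line bundle
$$A=\Theta^\kappa\otimes\bigotimes_i(\det Q_i)^{\kappa b_i}$$
{\em admissible} if $\kappa>0$, all $b_i>0$, and $\sum_{x_i=x}b_i<1$ for every
$x$. For a subsheaf $F\subset E$, let $q_i(F)$ be the dimension of its image in
$Q_i$, and put $\varphi(F)=\chi(F)-\sum b_iq_i(F)$. A point is {\em stable} if
$\varphi(F)/\rk F<\varphi(E)/n$ for all proper nonzero subbundles $F$.

The next lemma follows the constructions of \cite{MS,Si}. We give the proof
because we need two flags at one point.

\begin{lemma}\label{git}
Suppose that $A$ is admissible and that some $Q_i$ has rank one. There is an
open substack $\cY^+\subset\cY$ which is a $\mu_n$-gerbe over a smooth
projective variety $Y^+$, and a morphism $f:Y^+\to\overline Y$ of projective
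varieties, with the following properties. A positive power of $A$ is pulled
back from an ample bundle on $\overline Y$. All stable points lie in $\cY^+$,
above an open subset of $\overline Y$ over which $f$ is an isomorphism.
\end{lemma}
\begin{pf}
Twist $E$ by a line bundle so that $\alpha=\varphi(E)/n$ is large. Put
$\chi=\chi(E)$ and $U=\mathbb C^\chi$. Let $R$ be the projective scheme of
coherent quotients $U\otimes\cO\to E$ of rank $n$ and the given determinant,
together with chains of quotients $Q_i$ of the $E_{x_i}$. Polarize $R$ by
$$\det H^0(E(l))^{a}\otimes\bigotimes_i(\det Q_i)^{b_i},\qquad a=\alpha/l,\quad l\gg0,$$
where $\cO(1)$ has degree one. For $0\ne U'\subsetneq U$, let $F$ be the
subsheaf generated by $U'$. The Hilbert--Mumford criterion for $SL(U)$ says that
a point is GIT semistable if and only if
\begin{equation}\label{hm}
\dim U'-\alpha\rk F-\sum b_iq_i(F)\le a\bigl(\chi(F)-\dim U'\bigr)
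\end{equation}
for all $U'$, and GIT stable if and only if the inequalities are strict. The
left side takes finitely many values, and the right side tends to $0$ uniformly
as $l\to\infty$. So GIT semistability forces the left side to be $\le0$, and a
point at which it is always negative is GIT stable.

Consider a GIT semistable point. The case $F=0$ shows that $U\to H^0(E)$ is
injective. If $H^1(E)\ne0$, a nonzero map $E\to\omega_\Sigma$ gives a subspace
with $\dim U'\ge\chi-g$ and $\rk F\le n-1$. Then $\chi-g\le\chi-\alpha$, which
is false. So $U=H^0(E)$. If $F\ne0$ were the torsion of $E$, then $U'=H^0(F)$
would have dimension greater than $\sum b_iq_i(F)$, by admissibility. So $E$ is
locally free. Thus $[R^{ss}/PGL(U)]$ is an open substack of $\cY$ with the
scalars $\mu_n$ removed. The polarization, twisted by $(\det U)^{-1-a}$ to make
the centre act trivially, is $A^{1/\kappa}$.

Conversely, consider a stable point of $\cY$. Such points form a bounded
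family, so for large $\alpha$ each defines a point of $R$ with $U=H^0(E)$. Let
$\overline F$ be the saturation of $F$. Its Harder--Narasimhan slopes are at
most $\alpha+O(1)$. Hence, for large $\alpha$, either
$h^0(\overline F)<\alpha\rk F$, or the least slope is so large that
$H^1(\overline F)=0$ and $H^0(\overline F)$ surjects onto the sum of the fibres
at the marked points. In the first case the left side of (\ref{hm}) is
negative. In the second case admissibility gives
$$\dim U'-\sum b_iq_i(F)\le\varphi(\overline F)\le\alpha\rk F.$$
The first inequality is strict unless $U'=H^0(\overline F)$, and the second is
strict unless $\overline F=E$. So the point is GIT stable.

Let $\overline Y$ be the GIT quotient. Perturb the exponent of one rank one
$Q_i$ slightly and generically. Equality can then no longer occur in the
Hilbert--Mumford criterion, because $q_i(F)\in\{0,1\}$ differs from
$\dim U'/\chi$. Let $Y^+$ be the new quotient and $f$ the natural map to
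$\overline Y$. The stabilizers in $PGL(U)$ are now finite. They are also
connected, being unit groups of algebras modulo scalars. So they are trivial
and $Y^+$ is smooth.
\end{pf}

As in \cite{HS}, we make the unstable locus small by adding marked points. Let
$A$ be admissible with $\kappa=k+2n$ and $k\ge1$. Let $D\subset\Sigma$ be a
finite set disjoint from the $x_i$. Let $\cY_D\to\cY$ be the fibration which
adds a rank one quotient $Q_z$ of $E_z$ for each $z\in D$, and put
$A_D=A\otimes\bigotimes_zQ_z^n$. Then $A_D$ is admissible, with the weight
$b=n/\kappa$ at the new points, and
\begin{equation}\label{can}
\omega_{\cY_D}\otimes A_D=\omega_\cY\otimes A.
\end{equation}
Let $T_z$ be the relative tangent bundle of the factor $\mathbb P^{n-1}$ at
$z$. By Bott's formula, $\Lambda^aT_z$ has no higher direct images. For
$0\le a\le n-1$ its direct image is the bundle $U_{z,a}$ associated to $E_z$ and
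the irreducible representation of highest weight $(a,0,\dots,0,-1,\dots,-1)$,
with $a$ entries equal to $-1$.

\begin{lemma}\label{codim}
Fix $u_0$. The codimension of the non-stable locus in the fibres of
$\cY_D^{\le u_0}\to\cY^{\le u_0}$ tends to infinity uniformly as
$|D|\to\infty$.
\end{lemma}
\begin{pf}
All error terms below are uniform on $\cY^{\le u_0}$. Let $F$ be a subbundle of
rank $s$ and degree $-e$ which violates stability, and let $t$ be the number of
$z\in D$ at which $F_z\to Q_z$ vanishes. Then
$$t\ge|D|\,\frac{n-s}{n}+\frac eb-O(1).$$
Since $t\le|D|$, we have $-O(1)\le e\le b|D|s/n+O(1)$.

The bundle $F^*\otimes E/F$ is a quotient of $E^*\otimes E$, so it is globally
generated after a fixed twist. Hence $h^0(F^*\otimes E/F)\le ne+O(1)$, and this
bounds the dimension of the family of such $F$. Each of the $t$ vanishing
conditions has codimension $s$. So the codimension is at least $st-ne-O(1)$.
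Substituting the bound for $t$ gives a linear function of $e$. Its values at
the two ends of the range are $|D|s(n-s)/n-O(1)$ and $|D|s(1-b)-O(1)$.
\end{pf}

Consider a bounded complex on $\cY_D^{\le u_0}$ in degrees $\ge-m$, whose terms
are pullbacks of coherent sheaves on $\cY^{\le u_0}$ tensored with vector
bundles. Its local cohomology along a closed subset of fibrewise codimension
$\ge c$ vanishes in degrees below $c-m$. By Lemma \ref{codim}, when $i$ and $m$
are fixed and $|D|$ is large,
\begin{equation}\label{inj}
\text{restriction to the stable locus of $\cY_D^{\le u_0}$ is injective on $H^i$.}
\end{equation}

\begin{prop}\label{stack}
Let $A$ be admissible with $\kappa=k+2n$ and $k\ge1$. Fix $p$ and $i>0$. If
$|D|$ is large enough, and $u$ is large enough in terms of $D$, then for every
Hodge module $\cN$ on $\cY$,
$$H^i\bigl(\cY_D^{\le u},\,K_p(T_{\cY_D};\gr\cN)\otimes\omega_\cY\otimes A\bigr)=0.$$
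\end{prop}
\begin{pf}
Push the quotients (\ref{kos}) forward to $\cY$. We get extensions of complexes
$\gr_q\cN\otimes\Theta^k\otimes W$, where $q\le p$ and $W$ is moderate with a
bound independent of $D$. By Lemma \ref{deep} there is $u_0$, independent of
$D$ and $\cN$, such that restriction from $\cY_D^{\le u}$ to $\cY_D^{\le u_0}$
does not change the cohomology. Choose $D$ so that (\ref{inj}) holds with
$m=2p$. Choose $u\ge u_0$ so that $\cY_D^+\subset\cY_D^{\le u}$.

The weight filtration of $\cN$ is finite on $\cY^{\le u}$, so we may assume
that $\cN$ is pure. We may also assume that $\mu_n$ acts trivially on $A_D$,
since otherwise there is no cohomology. By (\ref{can}), our complex then
restricts on $\cY_D^+$ to the pullback of a graded piece of
$\gr\DR\cN\otimes A_D$ on $Y^+$. By Lemmas \ref{git} and \ref{semiample}, every
class of degree $i$ restricts to zero on the stable locus. By (\ref{inj}) every
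such class is zero.
\end{pf}

\begin{lemma}\label{coherent}
Let $k\ge1$, and let $W$ be a vector bundle on $\cY\times\Sigma^j$ which is
moderate uniformly in $\Sigma^j$. The direct image of
$\gr_p\cM\otimes\Theta^k\otimes W$ on $\Sigma^j$ is a bounded complex with
coherent cohomology, and its formation commutes with derived restriction to
points.
\end{lemma}
\begin{pf}
By Lemma \ref{deep} we may compute on a quotient stack $\cY^{\le u_0}$. This
gives boundedness, quasi-coherence and base change. Pullback to $\cY_D$ does
not change the direct image. Choose any admissible $A$ with $\kappa>2n$. By
(\ref{inj}), applied over affine open subsets of $\Sigma^j$, the $i$-th direct
image injects into the $i$-th direct image from $\cY_D^+\times\Sigma^j$ when
$|D|$ is large. The latter is coherent.
\end{pf}

\section{The vanishing theorem}

For $x\in P$, the flag at $x$ defines a chain of bundles $E_a=E_{x,a}$, indexed
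by $a\in\mathbb Z$, which agree with $E$ away from $x$ and satisfy
$$E_0=E,\qquad E_{a-1}\subset E_a,\qquad E_{a+n}=E_a(x).$$
After trivializing $\cO(x)|_x$ we have $E_a/E_{a-1}=\ell_{x,a}$, with the index
read modulo $n$. Replacing $E$ by $E_c$ identifies $X$ with the corresponding
stack for the determinant $\xi(cx)$. We call $c$ a {\em cut}.

For the line bundle (\ref{L}) put
$$y_{x,a}=\lambda_{x,a}+a\quad(1\le a\le n),\qquad y_{x,a+n}=y_{x,a}+k+n,$$
and write $L=L(y)$. This notation is compatible with a change of cut, since
$\det R\Gamma(E_a)=\det R\Gamma(E_{a-1})\otimes\ell_{x,a}$. The degree of $L(y)$
on the line obtained by varying $E_a$ is $y_{x,a+1}-y_{x,a}-1$. So $L(y)$ is
weakly dominant exactly when each sequence $y_x$ is nondecreasing. The
{\em gap} at the cut $c$ is $y_{x,c+1}-y_{x,c}$. Any $n$ consecutive gaps have
sum $k+n$. We omit $x$ when it is fixed.

We prove the vanishing for $\gr_p\cM$ by induction on $p$, simultaneously for
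all $\xi$, $P$, $y$ and $\cM$. Fix $p$. For a complex $\cF$ of vector bundles on
$X$ put
$$t(\cF)=\sup\{i: H^i(X,\gr_q\cM\otimes\cF)\ne0\text{ for some Hodge module $\cM$
and some }q<p\}.$$
The value of $t$ on a direct summand is at most its value on the whole. Its
value on an extension is at most the larger of its values on the two pieces.
The inductive hypothesis is
\begin{equation}\label{hyp}
t(L(y))\le0\quad\text{for all weakly dominant $L(y)$ of level $k$.}
\end{equation}

\subsection{Translation of weights}

For an interval $I=(a,b]$ of at most $n$ integers, let $V_I=E_b/E_a$. Let $X_I$
be the stack obtained by forgetting the $E_i$ with $a<i<b$, and their
translates. Then $X\to X_I$ is the bundle of full flags in $V_I$.

\begin{lemma}\label{block}
Suppose that $y$ is constant on $I$ and that $W$ is a vector bundle pulled back
from $X_I$. Let $Q=E_b/E_{b-s}$, where $0\le s\le|I|$. Then
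$$t\bigl(L(y)\otimes\Lambda^sV_I\otimes W\bigr)\le
t\bigl(L(y)\otimes\det Q\otimes W\bigr).$$
\end{lemma}
\begin{pf}
Put $\cG=\gr\cM$ and $\fg=\mathfrak{sl}(V_I)$. On $X\times_{X_I}X$ consider the
graded complex
$$\mathcal C=K(T_1;\pr_1^*\cG\otimes\cR)\otimes\pr_1^*L(y)\otimes
\pr_2^*(\det Q\otimes W),$$
where $T_1$ acts on both factors of $\pr_1^*\cG\otimes\cR$. We compute its
cohomology using each projection in turn.

The restriction of $L(y)$ to the fibres of $X\to X_I$ is $\cO(-\rho)$, so
$$\cO(-\rho,-\rho)\otimes\pr_1^*L(y)=\omega_{\pr_2}\otimes\pr_2^*L(y).$$
By (\ref{xi}) and Theorem \ref{saito}(b), $R\pr_{2*}\mathcal C$ is an iterated
extension of the complexes
$$\gr\cH^j\pr_{2*}\cM_w\otimes L(y)\otimes\det Q\otimes W\,[-j].$$
Only $j\le0$ occurs, because $\pr_2:O_w\to X$ is affine. So in internal degrees
less than $p$, the cohomology of $\mathcal C$ vanishes above degree
$t(L(y)\otimes\det Q\otimes W)$.

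On the other hand, the Koszul resolution of $\cR$ gives
$$K(T_1;\pr_1^*\cG\otimes\cR)\simeq
\pr_1^*\cG\otimes^{\mathbf L}_{\Sym\fg}\Sym\widetilde T_2.$$
Therefore
$$R\pr_{1*}\mathcal C\simeq\bigl(\cG\otimes^{\mathbf L}_{\Sym\fg}
R\Gamma(\widetilde\fg,\det Q)\bigr)\otimes L(y)\otimes W.$$
It remains to show that $\Lambda^sV_I\otimes\Sym\fg$ is an equivariant graded
direct summand of $R\Gamma(\widetilde\fg,\det Q)$.

Let $\mathrm{Gr}$ be the Grassmannian of rank $s$ quotients of $V_I$. Let
$\widetilde\fg_s\subset\fg\times\mathrm{Gr}$ consist of the pairs in which the
endomorphism preserves the kernel. The map $\widetilde\fg\to\widetilde\fg_s$ is
a proper, surjective and generically finite map of smooth varieties. So the
trace splits $R\Gamma(\widetilde\fg_s,\det Q)$ off from
$R\Gamma(\widetilde\fg,\det Q)$. The variety $\widetilde\fg_s$ is the zero locus
of a regular section of $T_{\mathrm{Gr}}$. By Bott's theorem,
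$\Omega^j_{\mathrm{Gr}}\otimes\det Q$ has no cohomology for $j>0$. The Koszul
resolution therefore gives
$R\Gamma(\widetilde\fg_s,\det Q)=\Lambda^sV_I\otimes\Sym\fg$.
\end{pf}

\begin{lemma}\label{translate}
Suppose that $y$ is nondecreasing on $I$ and that $W$ is pulled back from
$X_I$. Then
$$t\bigl(L(y)\otimes\Lambda^sV_I\otimes W\bigr)\le
\max_\epsilon\,t\bigl(L(y+\epsilon)\otimes W\bigr),$$
where $\epsilon$ runs through the elements of $\{0,1\}^I$, extended
periodically, for which $y+\epsilon$ is nondecreasing on $I$. The same holds
with $V_I^*$ and $y-\epsilon$ in place of $V_I$ and $y+\epsilon$.
\end{lemma}
\begin{pf}
Divide $I$ into the maximal intervals $I_j$ on which $y$ is constant. Filter
$\Lambda^sV_I$ by the products $\bigotimes_j\Lambda^{s_j}V_{I_j}$, and apply
Lemma \ref{block} to each $I_j$ in turn. This raises the last $s_j$ entries of
$y$ in $I_j$ by one, which keeps $y$ nondecreasing on $I$. For the dual
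statement use $\Lambda^sV_I^*=\Lambda^{|I|-s}V_I\otimes(\det V_I)^{-1}$.
\end{pf}

\subsection{Insertions of the universal bundle}

\begin{prop}\label{insert}
Assume (\ref{hyp}) and $k\ge(n-1)(n-2)$. Let $L(y)$ be weakly dominant. For each
$x\in P$ choose a cut $c_x$, with gap $\Delta_x$, and put
$V_x=V_{(c_x,c_x+n]}$. Let $W_x$ be a tensor product of $m_x$ factors, each
equal to $V_x$ or $V_x^*$. Then
$$t\Bigl(L(y)\otimes\bigotimes_xW_x\Bigr)\le\sum_x\max\{0,m_x-\Delta_x\}.$$
\end{prop}
\begin{pf}
We use induction on $\sum m_x$, for all $y$ and all cuts. When the sum is zero
the statement is (\ref{hyp}).

{\em Case 1: some $x$ has $m_x>0$ and $\Delta_x>0$.} Apply Lemma
\ref{translate} to one factor of $W_x$, with $I=(c_x,c_x+n]$. The new weights
are weakly dominant and have gap at least $\Delta_x-1$ at $c_x$. Since $m_x$ has
dropped by one, the claim follows by induction.

{\em Case 2: some $x$ has $m_x>0$ and $\Delta_x=0$.} Put $c=c_x$. The other
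$n-1$ gaps at $x$ have sum $k+n>(n-1)^2$. So there is a cut $c'$, with
$c<c'<c+n$, whose gap is at least $n$. We shall move the cut to $c'$. Put
$$A=V_{(c,c']},\qquad B=V_{(c'-n,c]},\qquad V'=V_{(c'-n,c']},$$
and let $\alpha$ and $\beta$ be the ranks of $A$ and $B$, so that
$\alpha+\beta=n$. There are exact sequences
$$0\to A\to V_x\to B\to0,\qquad 0\to B\to V'\to A\to0.$$

Filter $V_x^{\otimes a}$ using the first sequence, and replace each factor $A$
by the complex $[B\to V']$. This exhibits $V_x^{\otimes a}$ as an iterated
extension of complexes $V'^{\otimes(a-m)}\otimes B^{\otimes m}[j]$ with
$j\ge0$. Since $B$ has rank $\beta$, each Schur functor occurring in
$B^{\otimes m}$ is a summand of a product of $\beta$ symmetric powers of $B$.
Each symmetric power has the resolution
$$0\to\Sym^lB\to\Sym^lV'\to\Sym^{l-1}V'\otimes A\to
\Sym^{l-2}V'\otimes\Lambda^2A\to\cdots.$$
The same argument applies to tensor powers of $V_x^*$, with $A^*$ and $B^*$ in
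the roles of $B$ and $A$. So $W_x$ is built, by extensions and direct summands,
from complexes
\begin{equation}\label{terms}
W'\otimes\bigotimes_{i=1}^{\beta}\Lambda^{s_i}A\otimes
\bigotimes_{i=1}^{\alpha}\Lambda^{s'_i}B^*\,[j-s],\qquad j\ge0.
\end{equation}
Here $s=\sum s_i+\sum s'_i$, and $W'$ is a tensor product of $m_x-s$ factors
equal to $V'$ or $V'^*$.

Now remove the exterior powers in (\ref{terms}) by Lemma \ref{translate}. We
apply it $\beta$ times on $(c,c']$ and $\alpha$ times on $(c'-n,c]$. This is
allowed because $A$, $B$ and $V'$ are pulled back from $X_I$ for both intervals
$I$. Each resulting weight $y'$ is nondecreasing on both intervals. Its entries
exceed those of $y$ by an amount between $0$ and $\beta$ on $(c,c']$. They fall
short of those of $y$ by an amount between $0$ and $\alpha$ on $(c'-n,c]$. So
the gap at $c$ has not decreased, and the gap at $c'$ is at least
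$n-\alpha-\beta=0$. Thus $L(y')$ is weakly dominant.

If $s>0$, the inductive hypothesis applies to $y'$ and $W'$. If $s=0$, then
$y'=y$ and the gap at $c'$ is positive, so Case 1 applies. In both cases the
contribution of $x$ to the bound is at most $s+(m_x-s)=m_x$. The contributions
of the other points are unchanged.
\end{pf}

\subsection{The Koszul complex of the framed stack}

Let $L=L(y)$ be weakly dominant of level $k\ge1$. After changing the cuts, we
may assume that the gap at $0$ is positive for every $x\in P$. Let $D$ be
disjoint from $P$, and form $\cB_D$ and $X_D$ as in Section 3. The unimodular
frames of the fibres $E_x$, for $x\in P$, form a torsor over $\cB_D$ under
$G=\prod_{x\in P}SL_n$. Its tangent complex descends to a complex
$T'=[\fh\to\At]$ on $\cB_D^{\le u}$, where $\At$ is the Atiyah bundle. There is
a triangle
\begin{equation}\label{tangent}
\bigoplus_{z\in D}T_z\to T'\to R\Gamma(\Sigma,\ad E(-P))[1].
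\end{equation}
As $X_D$ is the flag bundle associated to this torsor, $T'$ maps to $T_{X_D}$.
So $T'$ acts on the pullback $\cG$ of $\gr\cM$ to $X_D$.

\begin{prop}\label{framed}
Fix $p$ and $i>0$. If $|D|$ is large enough, and $u$ is large enough in terms
of $D$, then $H^i(X_D^{\le u},K_p(T';\cG)\otimes L)=0$.
\end{prop}
\begin{pf}
Let $Z=X\times_{\cB}X$, and let $\pr_1:Z_D\to X_D$ forget the second flags. We
use the objects of Section 2 for the group $G$. Put
$$\widetilde T=[\fh\to\widetilde T^0],\qquad
\widetilde T^0=(\At\oplus T_1\oplus\widetilde T_2)/\fg.$$
This is an extension of $T_{Z_D}$ by the trivial bundle $\ft$. It acts on $\cG$
through $T_{X_D}$, and on $\cR=\Sym\widetilde T^0/(\At)$ by multiplication. We
claim that the map
\begin{equation}\label{qis}
\pr_1^*K(T';\cG)\to K(\widetilde T;\pr_1^*\cG\otimes\cR)
\end{equation}
induced by $T'\to\widetilde T$ and $m\mapsto m\otimes1$ is a quasi-isomorphism.

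Filtering by the degree in $\cG$ and in $\Sym\fh$, we may ignore $\fh$ and
assume that the action on $\cG$ is trivial. Since $\cR$ is flat over $X_D$, we
may then take $\cG=\cO$. The complete intersection property of $\cR$ says that
a local basis of $\At$ is a regular sequence in $\Sym\widetilde T^0$. So
$K(\widetilde T^0;\cR)\simeq\Lambda\At=K(\At;\cO)$, which proves the claim.

Pullback by $\pr_1$ does not change cohomology. Apply (\ref{qis}) and
(\ref{xi}), and filter by the powers $\Lambda^a\ft[a]$. It is then enough to
prove that
\begin{equation}\label{need}
H^{i'}\bigl(Z_D^{\le u},K_q(T_{Z_D};\gr\cM_w)\otimes\pr_1^*L\otimes
\cO(-\rho,-\rho)\bigr)=0
\end{equation}
for all $w$, all $q\le p$ and finitely many $i'>0$.

We have $\omega_Z=\Theta^{-2n}\otimes\cO(-2\rho,-2\rho)$. So the line bundle in
(\ref{need}) is $\omega_Z\otimes A$, where
$$A=\Theta^{k+2n}\otimes\bigotimes_{x\in P}\bigotimes_{a=1}^n
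\bigl(\pr_1^*\ell_{x,a}^{\,y_{x,a}}\otimes\pr_2^*\ell_{x,a}^{\,a}\bigr).$$
Let $\pi:Z\to\cY$ forget those steps of the first flags at which
$y_{x,a}=y_{x,a+1}$. Then $A$ descends to the flag stack $\cY$. It is admissible
there, because its weights are positive and their sum at $x$ is
$$\frac{(y_{x,n}-y_{x,1})+(n-1)}{k+2n}<1.$$
The affine morphism $\pr_2:O_w\to X$ factors through $\cY$, so $\pi$ is affine
on $O_w$. Hence $\cH^j\pi_*\cM_w=0$ for $j>0$. Now (\ref{need}) follows from
(\ref{leray}) and Proposition \ref{stack}, applied to the modules
$\cH^j\pi_*\cM_w$.
\end{pf}

\subsection{Proofs of Theorems \ref{main} and \ref{gv}}

Assume (\ref{hyp}), fix $i>0$, and keep the notation of Section 4.3. We shall
show that for $1\le j\le p$,
\begin{equation}\label{negative}
R\Gamma\bigl(X_D^{\le u},\cG_{p-j}\otimes\Sym^j(T'[1])\otimes L\bigr)\
\text{ lies in degrees }\le-1.
\end{equation}
By (\ref{kos}), this implies that $H^i(X_D^{\le u},\cG_p\otimes L)$ injects into
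$H^i(X_D^{\le u},K_p(T';\cG)\otimes L)$. The latter group vanishes by
Proposition \ref{framed}. By Lemma \ref{deep} the former is
$H^i(X,\gr_p\cM\otimes L)$. So (\ref{negative}) will complete the induction.

Filter $\Sym^j(T'[1])$ using (\ref{tangent}), and push forward to $X$. A
symmetric power is a summand of the corresponding tensor power. By the
K\"unneth formula and Lemma \ref{deep}, the complex in (\ref{negative}) is
therefore built, for large $u$, from summands of complexes
\begin{equation}\label{piece}
R\Gamma(\Sigma^l,\cF)[2l+a].
\end{equation}
Here $a=\sum_{z\in D}a_z$ with $0\le a_z\le n-1$, and $l+a=j$. The complex $\cF$
is the direct image from $X\times\Sigma^l$ of
$$\gr_{p-j}\cM\otimes L\otimes\bigotimes_{z\in D}U_{z,a_z}\otimes
(\ad E(-P))^{\boxtimes l}.$$

We bound the derived fibre of $\cF$ at a point of $\Sigma^l$. Let $l_x$ be the
number of its coordinates equal to $x$. Let $P'$ be the union of $P$ and the set
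of $z$ with $a_z>0$. Add full flags at the points of $P'\setminus P$ and at the
other points with $l_x>0$, and pull $\cM$ back. At a point $z$ with $a_z>0$ we
replace $U_{z,a_z}$ by the line bundle whose direct image it is. This line
bundle is weakly dominant, because $a_z+1\le n\le k+1$. At a point outside $P'$
we use the weight $\lambda=0$, for which the gap at $0$ is $k+1\ge2$.

The bundle $(\ad E_x)^{\otimes l_x}$ is a summand of a product of $2l_x$ factors
$E_x$ or $E_x^*$. By Proposition \ref{insert}, the top degree of the fibre is at
most a sum over the points with $l_x>0$, in which $x$ contributes
$$2l_x-1\ \text{ if }x\in P,\qquad 2l_x\ \text{ if }x\in P'\setminus P,\qquad
2l_x-2\ \text{ if }x\notin P'.$$

Stratify $\Sigma^l$ by the coincidences of the coordinates with one another and
with $P'$. The dimension of a stratum is the number of $x\notin P'$ with
$l_x>0$. So on each stratum, the dimension plus the top degree of the fibres is
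at most $2l$. If $a=0$, then $P'=P$ and $l\ge1$, and this sum is at most
$2l-1$.

By Lemma \ref{coherent} and Nakayama's lemma, $\cH^q\cF$ is supported at points
where the fibre has top degree at least $q$. A coherent sheaf has no cohomology
above the dimension of its support. Hence $R\Gamma(\Sigma^l,\cF)$ lies in
degrees $\le2l$, and in degrees $\le2l-1$ if $a=0$. In both cases (\ref{piece})
lies in degrees $\le-1$. This proves (\ref{negative}), and with it the vanishing
for every $\gr_p\cM$.

The vanishing for $F_p\cM$ follows by taking extensions. By the last assertion
of Lemma \ref{deep}, there is $u_0$ such that $R\Gamma(X^{\le u},F_p\cM\otimes L)$
equals $R\Gamma(X,F_p\cM\otimes L)$ for all $u\ge u_0$ and all $p$. Cohomology
on $X^{\le u}$ commutes with the union over $p$. So
$R\Gamma(X^{\le u},\cM\otimes L)$ lies in degree $0$ and is independent of
$u\ge u_0$. Passing to the limit over $u$ proves Theorem \ref{main}.

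Proposition \ref{insert} now holds for all $p$. In Theorem \ref{gv}, let $m_x$
be the number of coordinates of $(z,z')$ equal to $x$. Adding flags as above, we
find that the cohomology vanishes above degree
$$\sum_{x\in P}m_x+\sum_{x\notin P}\max\{0,m_x-1\}.$$
This is the codimension of the stratum containing $(z,z')$, which proves Theorem
\ref{gv}. \hfill$\square$

\begin{rem}
The lower bound on $k$ was used in Proposition \ref{insert}, and through
$k\ge n-1$ in the treatment of $U_{z,a}$. Neither step occurs when $p=0$. So the
vanishing for $F_0\cM$ holds at every level $k\ge1$. For $\cM=\cO_X$ this
recovers Teleman's theorem for $SL_n$ at positive level.
\end{rem}

\section{Application to the Verlinde spaces}

\subsection{The stack $X$}

Let $L$ be as in Theorem \ref{main}. That theorem and Lemma \ref{coherent} give
the following.

\begin{cor}
The functors $\cM\mapsto H^0(X,\cM\otimes L)$ and
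$\cM\mapsto H^0(X,F_p\cM\otimes L)$ are exact. The spaces
$H^0(X,F_p\cM\otimes L)$ are finite-dimensional, and their dimensions are the
Riemann--Roch numbers $\chi(X,F_p\cM\otimes L)$.
\end{cor}

The Hodge ideals of a reduced divisor $Z$ are defined in \cite{MP1} by
$F_p\cO(*Z)=\cO((p+1)Z)\otimes I_p(Z)$. The next result is the counterpart, for
non-abelian theta divisors, of the vanishing theorem proved there for abelian
varieties.

\begin{cor}
For every reduced divisor $Z\subset X$, all $p\ge0$ and all $i>0$,
$$H^i\bigl(X,L((p+1)Z)\otimes I_p(Z)\bigr)=0.$$
In particular, every section of $L((p+1)Z)$ on the substack defined by $I_p(Z)$
extends to $X$.
\end{cor}
\begin{pf}
Apply Theorem \ref{main} to $\cO(*Z)$.
\end{pf}

\begin{cor}
Let $Z\subset X$ be closed, and let $j:U\to X$ be its complement. For all $i$,
$$H^i_Z(X,L)=H^0(X,\cH^i_Z(\cO)\otimes L),\qquad
H^i(U,L)=H^0(X,R^ij_*\cO_U\otimes L).$$
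If $Z$ is a local complete intersection of codimension $c$, then $H^i(U,L)=0$
for $i\ne0,\,c-1$.
\end{cor}
\begin{pf}
The sheaves $\cH^i_Z(\cO)$ and $R^ij_*\cO_U$ are Hodge modules (see
\cite{MP2}). By Theorem \ref{main}, the local-to-global spectral sequences are
concentrated in one column. For a local complete intersection,
$\cH^i_Z(\cO)=0$ unless $i=c$.
\end{pf}

One may take for $U$ the locus of semistable parabolic bundles, for weights in
any chamber. Each individual cohomology group of $L$ on that locus is then a
Verlinde space with coefficients in a Hodge module which does not depend on $L$.

\subsection{The moduli space $M(n,d)$}

\noindent{\bf Proof of Theorem \ref{space}:}
The stable locus $j:\cB^s\to\cB$ is a $\mu_n$-gerbe over $M(n,d)$, and $\cL$
pulls back to $\Theta^n$. The extension $\cH^0j_*\cM$ has no sections supported
on the unstable locus, so it also has $F_{-1}=0$. Theorem \ref{main} applies to
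it at the level $k=nm$. It remains to check that no unstable stratum contributes
to the cohomology.

We use (\ref{criterion}) with $w=0$. On every unstable stratum we have $e\ge1$,
$h\le gn'n''$ and $h^1(\sHom(E',E''))=e+n'n''(g-1)$. So (\ref{criterion})
follows from $p+n'n''<(m+1)e$. This holds when
$m\ge p+\lfloor n^2/4\rfloor$. \hfill$\square$

\begin{cor}\label{normal}
Let $Z\subset M(n,d)$ be a smooth closed subvariety with normal bundle $N$.
For $i>0$ and $m\ge p+\lfloor n^2/4\rfloor$,
$$H^i(Z,\Sym^pN\otimes\det N\otimes\cL^m)=0.$$
\end{cor}
\begin{pf}
The direct image of the Hodge module $\cO_Z$, indexed from its lowest step, has
$\gr_p=\Sym^pN\otimes\det N$.
\end{pf}

\begin{rem}
The coefficient of $p$ in Theorem \ref{space} cannot be lowered in general. For
$g=2$, the space $M(2,1)$ is an intersection of two quadrics in $\mathbb P^5$.
It contains lines with normal bundle $\cO(1)\oplus\cO(-1)$. For such a line, the
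group $H^1$ in Corollary \ref{normal} is nonzero whenever $m\le p-2$.
\end{rem}

\end{document}
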